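\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
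\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Reg}{{\rm Reg}_{\rm der}}

\begin{document}

\title[Anticyclotomic $p$-adic BSD at inert primes]{On the anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjecture at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\bQ$ be an elliptic curve, $p$ a good ordinary prime and $K$ an imaginary quadratic field. When $p$ splits in $K$, Agboola and Castella bounded from below the order of vanishing of the Bertolini--Darmon--Prasanna $p$-adic $L$-function of $E/K$, and computed its leading coefficient up to a unit. We remove the splitting hypothesis.

For $p$ inert in $K$, we show that the anticyclotomic central $L$-values of $E$, corrected by an explicit ratio of factorials, have a $p$-adic asymptotic expansion at the trivial character. We prove an explicit reciprocity law for this expansion, and deduce the same bound and the same leading coefficient formula in arbitrary rank. If $E(\bQ)$ has rank two, the bound is attained for all but at most twelve of the admissible fields $K$ whose twist of $E$ has analytic rank one.
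\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\bQ$ of conductor $N$, with newform $f=\sum a_nq^n$, and an odd prime $p$ of good ordinary reduction. Fix also an imaginary quadratic field $K$, of class number $h_K$ and odd discriminant $D_K<-3$ prime to $p$, such that
\begin{equation}\label{eq:Heeg}
\textrm{all the primes dividing $N$ are split in $K$.}\tag{Heeg}
\end{equation}
Write $\Gamma$ for the Galois group of the anticyclotomic $\bZ_p$-extension $K_\infty=\bigcup K_n$ of $K$, and $J$ for the augmentation ideal of $\Lambda=\bZ_p[[\Gamma]]$. Let $r^\pm$ be the ranks of the two eigenspaces of the complex conjugation $\tau$ on $E(K)$, and put
\[
\rho=\max\{r^+,r^-\}-1.
\]

Suppose for a moment that $p=\pp\overline\pp$ splits in $K$. Bertolini--Darmon--Prasanna \cite{BDP} interpolated the central values of $L(E/K,\chi,s)$, for anticyclotomic $\chi$ of infinity type $(j,-j)$ with $j\geqslant1$, by the square $L_\pp(f)$ of a $p$-adic analytic function $\sL_\pp(f)$. They proved that at the trivial character
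\begin{equation}\label{eq:bdp}
\sL_\pp(f)(\mathbf 1)=c_E^{-1}\cdot\frac{1-a_p+p}{p}\cdot\log_{\omega_E}(y_K),
\end{equation}
where $y_K\in E(K)$ is the Heegner point, $\omega_E$ is a N\'eron differential and $c_E$ is the Manin constant. Agboola and Castella \cite{AC} proposed a conjecture of Birch and Swinnerton-Dyer type extending \eqref{eq:bdp} to higher rank. Their main result (\cite[Thm.~3.2, Cor.~3.4]{AC}) says that, under mild hypotheses,
\begin{equation}\label{eq:AC}
\ord_JL_\pp(f)\geqslant2\rho,\qquad \bar L_\pp(f)\doteq p^{-2}\cdot\Reg\cdot\#\Sha(E/K)[p^\infty].
\end{equation}
Here the bar denotes the image in $J^{2\rho}/J^{2\rho+1}$, the regulator $\Reg$ is built from the derived $p$-adic heights of Bertolini--Darmon \cite{BD95}, and $\doteq$ means equality up to a $p$-adic unit.

Most of the hypotheses of \cite{AC} have since been relaxed. Sano \cite{Sano} allows $p$ to be anomalous or to divide Tamagawa numbers, and Castella--Hsu--Kundu--Lee--Liu \cite{CHKLL} also allow supersingular reduction. Calonge Fabregat \cite{CF} studies the unit in \eqref{eq:AC} for certain CM curves of rank two. All these results on $L_\pp(f)$ require $p$ to split in $K$, and so does the very definition of that function. The aim of this paper is to prove \eqref{eq:AC} for the other half of the primes. From now on we assume that
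\begin{equation}\label{eq:ine}
\textrm{$p$ is inert in $K$.}\tag{ine}
\end{equation}

The Heegner points then have supersingular reduction, and the first task is to find a substitute for $L_\pp(f)$. At non-split primes, $p$-adic $L$-functions satisfying formulas like \eqref{eq:bdp} were constructed by Kriz \cite{Kriz} and by Andreatta--Iovita \cite{AI}, by iterating differential operators on $p$-depleted forms. The first is a continuous function tied to the complex $L$-values by an approximation property, and the second is defined at characters that are sufficiently ramified at $p$. As far as we know, no order of vanishing at the trivial character has been attached to either. We work directly with the $L$-values instead.

Let $j$ be a positive multiple of $j_0=(p^2-1)h_K$. In \S\ref{subsec:conj} we define an unramified Hecke character $\chi_j$ of infinity type $(j,-j)$ which factors through $\Gamma$. Waldspurger's formula provides an algebraic number $\Theta_j$ with
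\begin{equation}\label{eq:wald}
\Theta_j^2\doteq L^{\rm alg}(j):=j!\,(j-1)!\,\Bigl(\frac{2\pi}{\sqrt{|D_K|}}\Bigr)^{2j-1}\frac{L(E/K,\chi_j^{-1},1)}{\Omega^{4j}},
\end{equation}
where $\Omega$ is a CM period. Put
\[
m=\frac{j}{p+1},\qquad \mathcal E(j)=\Bigl(1+\frac1p\Bigr)\,\frac{p^m\,m!\,(pm)!}{(j!)^2}.
\]

\begin{thm}[\emph{cf.} Theorems~\ref{thm:A} and \ref{thm:B}]\label{intro:A}
There is a unique power series $\sL_p(f)=\sum_ib_is^i$ in $K_p[[s]]$ such that, for every $d\geqslant1$,
\[
\mathcal E(j)\,\Theta_j=b_0+b_1j+\dots+b_{d-1}j^{d-1}+O(|j|_p^d)\qquad(j=j_0p^n,\ n\to\infty).
\]
It is not zero. If $\varepsilon$ denotes the root number of $E/\bQ$, its constant term is
\[
b_0=c_E^{-1}\cdot\frac{1+\varepsilon a_p+p}{p}\cdot\log_{\omega_E}(y_K).
\]
\end{thm}

At a split prime the same asymptotic property characterizes the Taylor series of $\sL_\pp(f)$, with $\mathcal E(j)$ replaced by the $2j$-th power of a $p$-adic period. We therefore set $L_p(f)=\sL_p(f)^2$, and identify $K_p[[s]]$ with the $J$-adic completion of $\Lambda\otimes K_p$. Our main result is the following.

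\begin{thm}[\emph{cf.} Theorem~\ref{thm:C}]\label{intro:C}
Suppose that $p\geqslant5$, that $\Sha(E/K)[p^\infty]$ is finite, and that:
\begin{itemize}
\item[(i)] $G_\bQ\to{\rm Aut}(E[p])$ is surjective, and ramified at every prime dividing $N$;
\item[(ii)] $p\nmid\#E(\bF_{p^2})$;
\item[(iii)] $N$ is squarefree, or at least two primes divide $N$ exactly.
\end{itemize}
Then
\[
\ord_JL_p(f)\geqslant2\rho,\qquad \bar L_p(f)\doteq p^{-2}\cdot\Reg\cdot\#\Sha(E/K)[p^\infty].
\]
\end{thm}

Conditions (i)--(iii) are those of \cite[Cor.~3.4]{AC}, the residue field of $K$ at $p$ being now $\bF_{p^2}$. The order of vanishing has a concrete meaning. By Corollary~\ref{cor:val}, there is a constant $c$ such that for all large $n$
\[
\ord_pL^{\rm alg}(j_0p^n)=4h_Kp^n+n\cdot\ord_JL_p(f)+c.
\]
Thus the rational points of $E$ are detected by the second term in the growth of these valuations. The inequality cannot be improved:

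\begin{thm}[\emph{cf.} Theorem~\ref{thm:D}]\label{intro:D}
Fix $E$ and $p\geqslant5$ satisfying {\rm (i)--(iii)}, with $E(\bQ)$ of rank two and $\Sha(E/\bQ)[p^\infty]$ finite. Among the fields $K$ as above with $L'(E^K,1)\neq0$, all but at most twelve satisfy $\ord_JL_p(f)=2\rho=2$.
\end{thm}

\begin{rem}
As in the split case, we do not prove the equality $\ord_JL_p(f)=2\rho$ in general, nor do we determine the unit in Theorem~\ref{intro:C}. We make no claim that $\sL_p(f)$ has a positive radius of convergence.
\end{rem}

The proofs take place on the Lubin--Tate disc. The number $\Theta_j$ is essentially the $j$-th Taylor coefficient of the logarithm of the modular parametrization, in the coordinate given by the period map of Gross--Hopkins \cite{GH}. Lagrange inversion shows that, as $j$ tends $p$-adically to $0$, this coefficient is governed by the zero of the period map at the centre and by its $p+1$ nearest poles. This produces the factor $\mathcal E(j)$ and the series $\sL_p(f)$. We then show that Hecke eigenfunctions on the Lubin--Tate space, with values in the formal group of $E$, play the role of Coleman power series for the anticyclotomic tower. The outcome is an explicit reciprocity law, parallel to that of Castella--Hsieh \cite{CH} at split primes, which expresses $\sL_p(f)$ through the $\Lambda$-adic Heegner class. The idea of producing local points by evaluating a modular parametrization at the quasi-canonical liftings of \cite{Gross} goes back to Rubin \cite{Rubin} and Burungale--Kobayashi--Ota \cite{BKO}.

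The global inputs to Theorem~\ref{intro:C} are not new. They are Perrin-Riou's main conjecture, proved by Burungale--Castella--Kim \cite{BCK}, and its descent to the trivial character, due to Sano \cite{Sano}. Theorem~\ref{intro:D} also uses transcendence on a semi-abelian variety, a method applied to $p$-adic heights by Bertrand \cite{Bertrand}.

Section~2 recalls the arithmetic invariants, defines $L_p(f)$ and formulates the conjecture at inert primes. Section~3 contains the precise statements of our results and their proofs.

\section{The conjecture}

We fix embeddings of $\overline\bQ$ into $\mathbf C$ and $\overline\bQ_p$, and write $|\cdot|$ for the $p$-adic absolute value of a $p$-adic number. Let $W$ be the ring of integers of $K_p$. The non-trivial automorphism of $K_p$ is again denoted by $\tau$, or by a bar. Let $\varphi:X_0(N)\to E$ be a parametrization of minimal degree with $\varphi(\infty)=0$, so that $\varphi^*\omega_E=c_E\omega_f$ with $\omega_f=f(q)\,dq/q$.

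\subsection{Heegner points}\label{subsec:heeg}

Let $K[p^n]$ be the ring class field of conductor $p^n$ and put $\mathcal G={\rm Gal}(K[p^\infty]/K)$. Ideals $\fa\subset\cO_K$ are taken prime to $Np$, and $\sigma_\fa\in\mathcal G$ is the Artin symbol. By \eqref{eq:ine}, $p$ splits completely in $K[1]/K$ and is totally ramified in $K[p^\infty]/K[1]$. We identify its decomposition group with
\[
I=W^\times/\bZ_p^\times
\]
in such a way that $b\in\cO_K$ corresponds to $\sigma_{(b)}$. Let $L_n\subset\overline\bQ_p$ be the completion of $K[p^n]$; thus $L_0=K_p$.

Choose an ideal $\mathfrak N$ with $\cO_K/\mathfrak N\simeq\bZ/N\bZ$, and an elliptic curve $A/K[1]$ with $A(\mathbf C)\simeq\mathbf C/\cO_K$. After a quadratic twist, $A$ has good reduction over $W$. Choose a differential $\omega_A$ over $K[1]$ which is a N\'eron differential over $W$, and let $\Omega\cO_K$ be its period lattice. Finally, choose cyclic subgroups $C_0\subset C_1\subset\cdots$ of $A$ with $\#C_n=p^n$.

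The curve $A/C_n$, together with the image of $A[\mathfrak N]$, defines a point $x_n\in X_0(N)(K[p^n])$. Put $y_n=\varphi(x_n)$ and $y_K={\rm Tr}_{K[1]/K}(y_0)$, and let $\alpha$ be the unit root of $X^2-a_pX+p$. The Hecke relations
\begin{equation}\label{eq:norm}
{\rm Tr}\,y_1=a_py_0,\qquad {\rm Tr}\,y_{n+1}=a_py_n-y_{n-1}\quad(n\geqslant1)
\end{equation}
show that the points $\alpha^{-n}y_n-\alpha^{-n-1}y_{n-1}$ are trace-compatible, with trace $(1-\alpha^{-2})y_0$ to $K[1]$. As in \cite{BD96}, their traces to the layers of $K_\infty$ define a class
\[
\mathbf z_\infty\in\cS:=\varprojlim_nS_p(E/K_n),
\]
where $S_p$ denotes the compact Selmer group.

\subsection{Selmer groups and derived heights}\label{subsec:sel}

In this subsection we assume the following.

\begin{hyp}\label{hyp}
We have $p\geqslant5$, conditions (i)--(iii) of Theorem~\ref{intro:C} hold, and $\Sha(E/K)[p^\infty]$ is finite.
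\end{hyp}

Then $c_E$, the Tamagawa numbers $c_\ell$, and the numbers $1-\alpha^{-2}$ and $1\pm a_p+p$ are $p$-adic units. The group $S:=S_p(E/K)=E(K)\otimes\bZ_p$ is free of rank $r=r^++r^-$. Let $\mathcal X$ be the Pontryagin dual of ${\rm Sel}_{p^\infty}(E/K_\infty)$. The next result holds for split and inert primes alike.

\begin{thm}[{\cite[Thm.~A]{BCK}}]\label{thm:BCK}
The $\Lambda$-modules $\cS$ and $\mathcal X$ have rank one, and
${\rm char}_\Lambda(\mathcal X_{\rm tors})={\rm char}_\Lambda(\cS/\Lambda\mathbf z_\infty)^2$. This ideal is stable under the involution $\gamma\mapsto\gamma^{-1}$.
\end{thm}

Nekov\'a\v r's Selmer complex of $T_pE\otimes\Lambda$ is represented by a square matrix $M$ over $\Lambda$. His control and duality theorems (\cite[Ch.~8--9]{Nek}; see also \cite[\S3]{Sano}) give the following.
\begin{itemize}
\item[(S1)] The kernel of $M$ is $\cS$, and its cokernel is $\mathcal X$ up to the involution.
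\item[(S2)] The kernel of $M\bmod J$ is $S$, and its cokernel is ${\rm Sel}_{p^\infty}(E/K)^\vee$. In particular $S$ is also the module of row vectors killed by $M\bmod J$.
\item[(S3)] Duality and $\tau$ identify $\cS$ with the module of row vectors killed by $M$. A class with image $x\in S$ corresponds to a row vector reducing to $\pm\tau x$.
\end{itemize}

Let $S^{(k)}$ be the set of $x\in S$ which lift to a column vector $\tilde x$ over the discrete valuation ring $\Lambda_J$ with $M\tilde x\equiv0\bmod J^k$. Row vectors give the same filtration, and the $k$-th derived height is
\[
h^{(k)}:S^{(k)}\times S^{(k)}\to(J^k/J^{k+1})\otimes\bQ,\qquad h^{(k)}(x',x)=\tilde x'M\tilde x.
\]
Its null space is $S^{(k+1)}$ (\cite[\S11.5]{Nek}). Up to sign, $h^{(1)}$ is the anticyclotomic height of Mazur--Tate \cite{MT}, and the $h^{(k)}$ agree with the pairings of \cite{BD95} used in \cite{AC}; see \cite[\S11.3]{Nek} and \cite{MS}.

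Since $\cS$ has rank one, $\bigcap_kS^{(k)}=\bZ_p\,y$ for some $y\neq0$, and $\tau y=\eta y$ for a sign $\eta$. Let $e_k$ be the rank of $S^{(k)}/S^{(k+1)}$. The eigenspaces of $\tau$ are isotropic for $h^{(1)}$, so $e_1\leqslant2\min\{r^+,r^-\}$. As $\sum_k e_k=r-1$, we get
\begin{equation}\label{eq:varrho}
\varrho:=\sum_kke_k\;\geqslant\;2(r-1)-e_1\;\geqslant\;2\rho.
\end{equation}
Choose a basis $u_1,\dots,u_r$ of $S$ adapted to the filtration, with $u_r=y$, and let $R^{(k)}$ be the discriminant of $h^{(k)}$ on $S^{(k)}/S^{(k+1)}$ in this basis. Let $t\in\bZ_p^\times$ be $\#E(K)_{\rm tors}$ times the determinant of the $u_i$ in a $\bZ$-basis of $E(K)/E(K)_{\rm tors}$.

\begin{defn}[\emph{cf.} \cite{AC}]
The \emph{derived regulator} is
\[
\Reg=t^{-2}\cdot\log_{\omega_E}(y)^2\cdot\prod_kR^{(k)}\ \in(J^\varrho/J^{\varrho+1})\otimes\bQ .
\]
When $\varrho>2\rho$, its image in $(J^{2\rho}/J^{2\rho+1})\otimes\bQ$ is zero.
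\end{defn}

\subsection{The conjecture for $L_p(f)$}\label{subsec:conj}

Let $\nu:\Gamma\to h_K^{-1}pW$ be the homomorphism with $\nu(\sigma_{(b)})=\log_p(b/\bar b)$. From now on $j$ denotes a positive multiple of $j_0$, and $m=j/(p+1)$. The character $\chi_j=\exp(j\nu)$ of $\Gamma$ satisfies
\[
\chi_j(a)=(a/\bar a)^j\qquad(a\in I),
\]
so $\fa\mapsto\chi_j(\sigma_\fa)$ is an unramified Hecke character of infinity type $(j,-j)$. We embed $\Lambda$ in $K_p[[s]]$ by $\gamma\mapsto\exp(s\nu(\gamma))$. Then $J$ generates the ideal $(s)$, and the image of $g\in\Lambda$ converges for $|s|\leqslant|j_0|$, with value $\chi_j(g)$ at $s=j$.

Let $\fa*A$ stand for the curve $A/A[\fa]$, equipped with the image of $A[\mathfrak N]$ and with the differential that pulls back to $\omega_A$. With $\delta$ the Shimura--Maass operator, put
\[
\Theta_j=\sum_{[\fa]\in{\rm Pic}(\cO_K)}\chi_j(\sigma_\fa)^{-1}\,({\rm N}\fa)^{-j}\,(\delta^{j-1}f)(\fa*A).
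\]
Then \eqref{eq:wald} is \cite[Thm.~5.4]{BDP}, a statement about complex $L$-values in which the splitting of $p$ plays no role.

\begin{defn}\label{def:exp}
A sequence $(c_j)_j$ in $K_p$ has \emph{expansion} $\sum_ib_is^i\in K_p[[s]]$ if for every $d\geqslant1$ we have, uniformly in $j$,
\[
c_j=\binom jm\sum_{i<d}b_ij^i+O(|j|^d).
\]
We let $\sL_p(f)$ be the expansion of the sequence
\[
\binom jm\mathcal E(j)\,\Theta_j=\Bigl(1+\frac1p\Bigr)\frac{p^m\,\Theta_j}{j!},
\]
which exists by Theorem~\ref{thm:A} below, and we put $L_p(f)=\sL_p(f)^2$.
\end{defn}

\begin{rem}\label{rem:exp}
Along $j=j_0p^n$ the valuation of $\binom jm$ is constant, by Kummer's theorem, so a sequence has at most one expansion. If $(c_j)$ has expansion $\Phi$ and $g\in K_p[[s]]$ converges for $|s|\leqslant|j_0|$, then $(g(j)c_j)$ has expansion $g\Phi$. In particular, another choice of $\omega_A$ multiplies $\sL_p(f)$ by a series with constant term $1$.
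\end{rem}

The counterpart of the conjecture of \cite{AC} is the following.

\begin{conj}\label{conj}
Under Hypotheses~\ref{hyp} we have $\ord_JL_p(f)=2\rho$, and
\[
\bar L_p(f)=\pm\Bigl(\frac{1-\eta a_p+p}{p}\Bigr)^2\cdot\Reg\cdot\#\Sha(E/K)\cdot\prod_{\ell\mid N}c_\ell^2.
\]
\end{conj}

Unlike in the split case, the Euler factor depends on the sign $\eta$. When $y_K$ has infinite order, Theorem~\ref{thm:A} reduces the conjecture to the identity $[E(K):\bZ y_K]^2=c_E^2\cdot\#\Sha(E/K)\cdot\prod c_\ell^2$, which is the classical Birch and Swinnerton-Dyer formula for $E/K$.

\section{Main results}

\subsection{Statements}

Hypotheses~\ref{hyp} are not needed for the first two theorems, and the first one does not even require $p$ to be ordinary.

\begin{thm}\label{thm:A}
The expansion $\sL_p(f)$ exists, and
\[
\sL_p(f)(0)=c_E^{-1}\cdot\frac{1+\varepsilon a_p+p}{p}\cdot\log_{\omega_E}(y_K).
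\]
\end{thm}

Let $\hat E$ be the formal group of $E$ over $\bZ_p$. Put $T^+=T_p\hat E$, $V^+=T^+\otimes\bQ_p$ and
\[
\mathbf U={\rm H}^1(K_p,T^+\otimes\Lambda).
\]
Since $\alpha^2\neq1$, the groups ${\rm H}^0(K_p,V^+)$ and ${\rm H}^2(K_p,V^+)$ vanish. Hence $\mathbf U_J$ is free of rank two over $\Lambda_J$, and
\[
\mathbf U_J/J\mathbf U_J={\rm H}^1(K_p,V^+)=\hat E(K_p)\otimes\bQ,
\]
which $\log_{\omega_E}$ identifies with $K_p$. We write $\mathbf x_0$ for the image of $\mathbf x\in\mathbf U_J$ in this quotient. Localization at $p$ gives a map $\loc_p:\cS\to\mathbf U_J$.

\begin{thm}\label{thm:B}
There is a $\Lambda_J$-linear map $\mathfrak L:\mathbf U_J\to K_p[[s]]$ such that $\mathfrak L(\loc_p\mathbf z_\infty)=\sL_p(f)$ and
\begin{equation}\label{eq:const}
\mathfrak L(\mathbf x)(0)=\frac{1}{c_E(1-\alpha^{-2})}\cdot\frac{1-a_p\tau+p}{p}\,\log_{\omega_E}(\mathbf x_0)\qquad(\mathbf x\in\mathbf U_J).
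\end{equation}
The series $\sL_p(f)$ is nonzero, and its order is the largest $k$ such that $\loc_p\mathbf z_\infty\in J^k\mathbf U_J$.
\end{thm}

\begin{cor}\label{cor:val}
For large $n$, the number $\ord_pL^{\rm alg}(j_0p^n)-4h_Kp^n-n\cdot\ord_JL_p(f)$ does not depend on $n$.
\end{cor}

\begin{proof}
Let $j=j_0p^n$, and let $k$ be the order of $\sL_p(f)$. For large $n$, the valuation of $\mathcal E(j)\Theta_j$ is $kn$ plus a constant. By Legendre's formula, the valuation of $\mathcal E(j)$ differs by a constant from $m-j/(p-1)=-2h_Kp^n$. Now use \eqref{eq:wald}.
\end{proof}

In view of \eqref{eq:varrho}, the next result contains Theorem~\ref{intro:C}.

\begin{thm}\label{thm:C}
Assume Hypotheses~\ref{hyp}. Then $\ord_JL_p(f)\geqslant\varrho\geqslant2\rho$, and the image of $L_p(f)$ modulo $J^{\varrho+1}$ equals
\[
p^{-2}\cdot\Reg\cdot\#\Sha(E/K)[p^\infty]
\]
up to an element of $\bZ_p^\times$. In particular, $\ord_JL_p(f)=2\rho$ if and only if $\varrho=2\rho$ and $\log_{\omega_E}(y)\neq0$.
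\end{thm}

\begin{thm}\label{thm:D}
Fix $E$ and $p$, with $E(\bQ)$ of rank two. Consider the fields $K$ as in the Introduction for which Hypotheses~\ref{hyp} hold and $r^-=1$. With at most twelve exceptions, they satisfy $\ord_JL_p(f)=2$.
\end{thm}

This implies Theorem~\ref{intro:D}, by the theorem of Gross--Zagier and Kolyvagin. For example, the curve of conductor $389$ satisfies the assumptions of Theorem~\ref{intro:D} for $p=5$, since $a_5=-3$ and $\Sha(E/\bQ)[5]=0$ by \cite{SW}. There are infinitely many eligible fields $K$ by \cite{FH}.

\subsection{Taylor coefficients on the Lubin--Tate disc}\label{subsec:LT}

Let $\fF$ be the formal group over $\bZ_p$ with logarithm $\sum_np^{-n}X^{p^{2n}}$. Over $W$ it is a Lubin--Tate group for the uniformizer $p$. The Frobenius endomorphism $\Pi$ of its reduction $\bar\fF$ satisfies $\Pi^2=p$. The ring ${\rm End}(\bar\fF)=W[\Pi]$ is the maximal order $\cO_B$ of the quaternion division algebra $B$ over $\bQ_p$, and all its elements are defined over $\bF_{p^2}$.

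Let $\cD$ be the formal scheme over $W$ classifying pairs $(G,\beta)$, where $G$ is a $p$-divisible group and $\beta:\bar\fF\to\bar G$ is a quasi-isogeny taken up to powers of $p$. According to the parity of the height of $\beta$, we have $\cD=\cD_0\sqcup\cD_1$, and each component is isomorphic to ${\rm Spf}\,W[[u]]$. The group $B^\times/\bQ_p^\times$ acts by $g(G,\beta)=(G,\beta g^{-1})$. This action commutes with the correspondence $T_p$, which sends a point of the generic fibre to the sum of its $p+1$ quotients by subgroups of order $p$. The points
\[
o=(\fF,1)\in\cD_0(W),\qquad o'=(\fF,\Pi)\in\cD_1(W)
\]
are fixed by $W^\times$.

We recall the period map $w$ of \cite[\S\S23, 25]{GH}, from the generic fibre of $\cD$ to $\mathbf P^1$. It records the position of the Hodge line relative to the horizontal sections of the Gauss--Manin connection, in a coordinate for which the two eigenlines of $W$ are $0$ and $\infty$. It is invariant under isogenies, and it is equivariant for the action of $B^\times\subset{\rm GL}_2(K_p)$ on $\mathbf P^1$. In particular,
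\begin{equation}\label{eq:equiv}
w(o)=0,\qquad w(o')=\infty,\qquad w(az)=(a/\bar a)\,w(z)\quad(a\in W^\times).
\end{equation}
On $\cD_0$ it is given explicitly as follows. The universal deformation has logarithm $\sum_kl_k(u)X^{p^k}$, where $l_{-1}=0$, $l_0=1$ and $p\,l_k(u)=u\,l_{k-1}(u^p)+l_{k-2}(u^{p^2})$. Then $w=\phi_1/\phi_0$, with $\phi_0=\lim p^nl_{2n}$ and $\phi_1=\lim p^{n+1}l_{2n+1}$.

Put $Y=u^{p+1}$. Passing to the limit in the recursion, we find that $\phi_0=\Phi_0(Y)$ and $\phi_1=u\,\Phi_1(Y)$, where $\Phi_0(0)=\Phi_1(0)=1$ and
\begin{equation}\label{eq:rec}
\Phi_0(Y)=\Phi_0(Y^{p^2})+\frac Yp\,\Phi_1(Y^p),\qquad
\Phi_1(Y)=\Phi_0(Y^p)+Y^{p-1}\Phi_1(Y^{p^2}).
\end{equation}
Thus $w=u+\cdots$ is a formal coordinate at $o$, and $w(\zeta u)=\zeta w(u)$ for $\zeta\in\mu_{p+1}$. By \eqref{eq:equiv}, it follows that $\mu_{p^2-1}\subset W^\times$ acts on $\cD_0$ through all the rotations $u\mapsto\zeta u$ with $\zeta\in\mu_{p+1}$.

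\begin{lem}\label{lem:shape}
There is $Y_0\in-p(1+p\bZ_p)$ such that, with $X=-Y/Y_0$,
\[
w^{p+1}=\frac{pX}{(1+X)^{p+1}}\,H(X),
\]
where $H$ is analytic on the disc $|X|<p^{1-1/p}$ and satisfies $|H-1|<1$ there. The $p+1$ points of $\cD_0$ with $X=-1$ form the divisor $T_p(o')$.
\end{lem}

\begin{proof}
By \eqref{eq:rec} and induction on $k$, the coefficients of $Y^k$ in $\Phi_0$ and $\Phi_1$ lie in $p^{-k}\bZ_p$. Hence $|\Phi_i(Y)-1|<1$ for $|Y|<|p|$. On the larger disc $|Y|<|p|^{1/p}$, this estimate applies to all four series on the right-hand sides of \eqref{eq:rec}. So on that disc $\Phi_1$ has no zero, and $\Phi_0$ has the same Newton polygon as $1+Y/p$. Therefore $\Phi_0$ has a single zero $Y_0$ there, which is simple and lies in $-p(1+p\bZ_p)$. The formula now defines a function $H$ without zeros on an open disc, with $H(0)=-Y_0/p$. This forces $|H-1|<1$.

The points of $T_p(o')$ lie in $\cD_0$ and have period $\infty$. They are defined over an extension of $K_p$ of degree $p+1$, so they satisfy $|Y|\leqslant|p|$, and hence $Y=Y_0$. The divisor $T_p(o')$ has degree $p+1$ and is stable under $\mu_{p^2-1}$, which permutes the roots of $u^{p+1}=Y_0$ transitively. The last assertion follows.
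\end{proof}

We write $[w^j]F$ for the coefficient of $w^j$ in the formal expansion of $F$ at $o$.

\begin{prop}\label{prop:taylor}
Let $F\in K_p[[u]]$ converge for $|u|<1$. Then the sequence $(p^m[w^j]F)_j$ has an expansion, and its constant term is
\[
F(o)-\frac1{p+1}\sum_{z\in T_p(o')}F(z).
\]
\end{prop}

\begin{proof}
Since $p+1$ divides $j$, averaging $F$ over $\mu_{p+1}$ changes neither $[w^j]F$ nor the displayed quantity. So we may regard $F$ as a function of $X$, analytic for $|X|<p$, and we must find the constant term $F(0)-F(-1)$.

Put $Z=w^{p+1}/p$ and write $H(X)^{-m}F'(X)=\sum_kg_k(m)X^k$. By Lemma~\ref{lem:shape},
\[
p^m[w^j]F=[Z^m]F=\frac1m\,{\rm Res}_{X=0}\,\frac{dF}{Z^m}=\frac1m\sum_{k\geqslant0}\binom{j}{m-1-k}g_k(m).
\]
As $j-m=pm$, this reads
\begin{equation}\label{eq:lagrange}
p^m[w^j]F=\binom jm\sum_{k\geqslant0}R_k(m)\,g_k(m),
\end{equation}
where
\[
R_k(m)=\frac{(m-1)\cdots(m-k)}{(pm+1)\cdots(pm+k+1)}=\frac{(-1)^k}{k+1}\prod_{i=1}^k\Bigl(1-\frac mi\Bigr)\prod_{i=1}^{k+1}\Bigl(1+\frac{pm}i\Bigr)^{-1}.
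\]
Let $\sum_iR_{k,i}m^i$ be the Taylor series of this rational function. The last expression shows that $|R_{k,i}|\leqslant(k+1)^{i+1}$. We claim that for all $k\geqslant0$ and all positive integers $m$ and $d$,
\begin{equation}\label{eq:remainder}
\Bigl|\binom jm\Bigr|\cdot\Bigl|R_k(m)-\sum_{i<d}R_{k,i}m^i\Bigr|\leqslant(k+1)^{d+1}|m|^d.
\end{equation}
If $(k+1)|m|<1$, the Taylor series converges to $R_k(m)$ and the claim is clear. If $(k+1)|m|\geqslant1$, every term $R_{k,i}m^i$ with $i<d$ is bounded by the right-hand side. So is $\binom jmR_k(m)$, because it lies in $\frac1m\bZ$ and $|m|^{-1}\leqslant k+1$. This proves \eqref{eq:remainder}.

Next consider the supremum norm on the disc $|X|\leqslant p^{1/2}$, which is contained in the disc of Lemma~\ref{lem:shape} since $p\geqslant3$. There $H^{-m}$ has norm $1$, and it equals $\exp(-m\log H)$ when $|m|$ is small. Writing $(-\log H)^iF'/i!=\sum_kg_{k,i}X^k$, we deduce that
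\[
|g_{k,i}|\leqslant C_i\,p^{-k/2},\qquad\Bigl|g_k(m)-\sum_{i<d}g_{k,i}m^i\Bigr|\leqslant C_d\,p^{-k/2}|m|^d,
\]
with constants independent of $k$ and $m$. The factor $p^{-k/2}$ dominates every power of $k+1$. Hence the sum
\[
\sum_{k\geqslant0}\Bigl(\sum_iR_{k,i}m^i\Bigr)\Bigl(\sum_ig_{k,i}m^i\Bigr)
\]
converges coefficient by coefficient to a formal power series in $m$. By \eqref{eq:lagrange} and \eqref{eq:remainder}, substituting $m=s/(p+1)$ in it gives the required expansion. Its constant term is
\[
\sum_k\frac{(-1)^k}{k+1}\,g_{k,0}=F(0)-F(-1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Consider triples $\xi=(\bar A',C,\iota)$, where $\bar A'$ is a supersingular elliptic curve over $\overline\bF_p$, $C$ is a cyclic subgroup of order $N$, and $\iota$ is an isomorphism from the formal group of $\bar A'$ to $\bar\fF$. The curve has a model over $\bF_{p^2}$ with Frobenius endomorphism $p$, and $C$ and $\iota$ are rational for this model. The Serre--Tate theorem therefore gives a uniformization map over $W$,
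\[
i_\xi:\cD\to X_0(N),
\]
compatible with $T_p$. For $g\in\cO_B^\times$, the composite $i_\xi\circ g$ is the map attached to $(\bar A',C,g^{-1}\iota)$. Moreover,
\begin{equation}\label{eq:frob}
i_\xi(o')=\tau(i_\xi(o)).
\end{equation}
Indeed, $\fF$ is defined over $\bZ_p$ and $\Pi\circ\iota=\iota^{(p)}\circ{\rm Frob}$, so both sides are the lift of $(\bar A'^{(p)},C^{(p)})$ determined by $\fF$ and $\iota^{(p)}$.

Let $e=\#E(\bF_{p^2})$. Then $P_\xi:=e\cdot(\varphi\circ i_\xi)$ is a point of $\hat E$ with values in $\cD$. It satisfies
\begin{equation}\label{eq:hecke}
\sum_{z'\in T_p(z)}P(z')=a_pP(z)\qquad\textrm{for all $\overline\bQ_p$-points $z$ of $\cD$},
\end{equation}
because $\varphi$ does. The function $\log_{\omega_E}P_\xi$ is analytic on the generic fibre of $\cD$, with differential $e\,c_E\,i_\xi^*\omega_f$. By Proposition~\ref{prop:taylor}, \eqref{eq:hecke} and \eqref{eq:frob}, the sequence $(p^m[w^j]\log_{\omega_E}P_\xi)_j$ has an expansion with constant term
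\begin{equation}\label{eq:ct}
\Bigl(1-\frac{a_p\tau}{p+1}\Bigr)\log_{\omega_E}P_\xi(o).
\end{equation}

Now choose an $\cO_K$-linear isomorphism from the formal group of $A$ to $\fF$, over the completed maximal unramified extension of $W$. The isogeny $A\to A/A[\fa]$ transports it to $\fa*A$, and reduction gives a triple $\xi$ as above. We denote the resulting maps by $i_\fa$ and $P_\fa$. By Shimura reciprocity, $i_\fa(o)=\sigma_\fa(x_0)$.

\begin{lem}\label{lem:maass}
There is $\lambda\in W^\times$ such that, for all $\fa$ and $j$,
\[
[w^j]\log_{\omega_E}P_\fa=e\,c_E\,\frac{\lambda^j}{j!}\,({\rm N}\fa)^{-j}\,(\delta^{j-1}f)(\fa*A).
\]
\end{lem}

\begin{proof}
Let $\omega$ be the given differential on $\fa*A$. Let $\omega'$ be the class in the other eigenline of $K$ in de Rham cohomology with $\langle\omega,\omega'\rangle=1$. Extend both to horizontal sections over the formal neighbourhood of $\sigma_\fa(x_0)$ in $X_0(N)_{K[1]}$. The Hodge line is then spanned by $\omega+v_\fa\omega'$ for a unique formal coordinate $v_\fa$, and at the centre $dv_\fa$ is the Kodaira--Spencer image of $\omega^{\otimes2}$. Over $\mathbf C$ the coordinate $v_\fa$ is a multiple of $(z-z_0)/(z-\bar z_0)$, where $z_0$ is the CM point in the upper half plane. So the classical expansion of a modular form at $z_0$ (\cite[Prop.~17]{Zagier}) reads
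\[
\omega_f=\sum_{n\geqslant0}(\delta^nf)(\fa*A)\,\frac{v_\fa^n}{n!}\,dv_\fa .
\]
This is an identity over $K[1]$, and we pull it back by $i_\fa$.

Write $v$ for the coordinate attached to $\fa=\cO_K$. The isogeny $A\to A/A[\fa]$ has degree prime to $p$, so it extends over $\cD_0$. It respects connections and Hodge lines, and it multiplies the cup product by ${\rm N}\fa$. Hence $v={\rm N}\fa\cdot v_\fa$. Both $v$ and $w$ give the position of the Hodge line in a projective coordinate in which the eigenlines of $K$ are $0$ and $\infty$, so $v=\lambda w$ for a constant $\lambda$. Finally $\lambda=(dv/du)(0)$ is a unit, because $\omega_A$ is a N\'eron differential and the Kodaira--Spencer map is an isomorphism over $W[[u]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:maass},
\begin{equation}\label{eq:theta}
\frac{p^m\,\Theta_j}{j!}=\frac{\lambda^{-j}}{e\,c_E}\sum_{[\fa]}\chi_j(\sigma_\fa)^{-1}\,p^m[w^j]\log_{\omega_E}P_\fa .
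\end{equation}
As $p^2-1$ divides $j$, we have $\lambda^{-j}=\exp(-j\log_p\lambda)$. So the expansion exists by Remark~\ref{rem:exp}. Since $\sum_{[\fa]}P_\fa(o)=e\,y_K$, formula \eqref{eq:ct} gives
\[
\sL_p(f)(0)=c_E^{-1}\cdot\frac{1-a_p\tau+p}{p}\,\log_{\omega_E}(y_K).
\]
It remains to recall that $\tau y_K=-\varepsilon y_K$ modulo torsion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\cM$ be the group of all $P\in\hat E(\cD)$ satisfying \eqref{eq:hecke}. It is a closed subgroup of the pro-$p$ group $\hat E(\cD)$. The rule $(aP)(z)=P(az)$ makes it a $\bZ_p[[I]]$-module.

View the groups $C_n$ of \S\ref{subsec:heeg} as subgroups of $\fF$, and let $o_n$ be the point $\fF/C_n$ of $\cD$; thus $o_0=o$. These are the quasi-canonical liftings of \cite{Gross}. They are pairwise distinct, since ${\rm End}(\fF/C_n)=\bZ_p+p^nW$, and they lie alternately in $\cD_0$ and $\cD_1$. By Lubin--Tate theory, $o_n$ is defined over $L_n$, and its Galois conjugate by $a\in I$ is $\fF/aC_n=a\,o_n$. The divisor $T_p(o_n)$ consists of the conjugates of $o_{n+1}$ over $L_n$, together with $o_{n-1}$ if $n\geqslant1$.

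For $P\in\cM$, the points $P(o_n)\in\hat E(L_n)$ therefore satisfy the relations \eqref{eq:norm}. We obtain a $\bZ_p[[I]]$-linear map
\[
\ev:\cM\to\varprojlim_n\hat E(L_n)\subset\varprojlim_n{\rm H}^1(L_n,T^+),\qquad P\mapsto\bigl(\alpha^{-n}P(o_n)-\alpha^{-n-1}P(o_{n-1})\bigr)_{n\geqslant1}.
\]
The trace of $\ev(P)$ to $K_p$ is $(1-\alpha^{-2})P(o)$. Since $I\simeq\mu_{p+1}\times\bZ_p$ has open image in $\Gamma$, the ring $\Lambda$ is finite and flat over $\bZ_p[[I]]$. Put $\mathbf M=\Lambda\otimes_{\bZ_p[[I]]}\cM$. By Shapiro's lemma, $\ev$ extends to a $\Lambda$-linear map $\mathbf M\to\mathbf U$.

\begin{prop}\label{prop:coleman}
The map $\ev:\mathbf M_J\to\mathbf U_J$ is an isomorphism, and the elements $P_\xi$ generate $\mathbf M_J$.
\end{prop}

\begin{proof}
By flatness, it is enough to prove injectivity on $\cM$. Suppose that $\ev(P)=0$. Then $P(o_n)=\alpha^{-n}P(o)$ is defined over $K_p$ for all $n$. So for $a\in I$, the point $aP-P$ vanishes at every $o_n$. A nonzero element of $W[[u]]$ has only finitely many zeros in the open unit disc, and hence $aP=P$.

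Expanding in $w$ and using \eqref{eq:equiv}, we see that $P$ is constant on $\cD_0$. The same holds on $\cD_1$, because $\Pi$ exchanges the components and normalizes $W^\times$. By \eqref{eq:hecke}, the two constants $Q_0,Q_1\in\hat E(K_p)$ satisfy $(p+1)Q_1=a_pQ_0$ and $(p+1)Q_0=a_pQ_1$. As $a_p\neq\pm(p+1)$ and $\hat E(K_p)$ is torsion-free, $P=0$.

By Nakayama's lemma, the remaining assertions will follow once we know that the numbers $\log_{\omega_E}P_\xi(o)$ span $K_p$ over $\bQ_p$. Fix one triple $\xi$. These numbers include the values of $F=\log_{\omega_E}P_\xi$ on the orbit $\cO_B^\times o$. Since $\Pi$ exchanges the two eigenlines of $W$, the period of $(1+b\Pi)o$ is a fixed nonzero multiple of $b\in W$. As $w$ is a local coordinate at $o$, the orbit contains a neighbourhood of $o$ in $\cD_0(W)=pW$. The function $F$ is analytic and non-constant, so its values on this neighbourhood contain a non-empty open subset of $K_p$.
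\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:equiv}, the continuous map $P\mapsto[w^j]\log_{\omega_E}P$ on $\cM$ transforms under $I$ by the character $\chi_j$. So there is a well-defined map
\[
\cT_j:\mathbf M\to K_p,\qquad g\otimes P\mapsto\chi_j(g)\,p^m[w^j]\log_{\omega_E}P.
\]
By Proposition~\ref{prop:taylor} and Remark~\ref{rem:exp}, for every $\mathbf x\in\mathbf M$ the sequence $(\cT_j(\mathbf x))_j$ has an expansion $\cT(\mathbf x)$, and $\cT:\mathbf M\to K_p[[s]]$ is $\Lambda$-linear. Elements of $\Lambda$ outside $J$ are units in $K_p[[s]]$, so $\cT$ extends to $\mathbf M_J$. Using Proposition~\ref{prop:coleman}, we define
\[
\mathfrak L=\Bigl(1+\frac1p\Bigr)c_E^{-1}\exp(-s\log_p\lambda)\cdot\cT\circ\ev^{-1}.
\]
Both sides of \eqref{eq:const} are $\bQ_p$-linear functions of $\mathbf x_0$. By \eqref{eq:ct} they agree on the generators $\ev(P_\xi)$, and so \eqref{eq:const} holds.

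Let $\mathbf P=\sum_{[\fa]}\sigma_\fa^{-1}\otimes P_\fa\in\mathbf M$. Shimura reciprocity gives $i_\fa(o_n)=\sigma_\fa(x_n)$, so that $P_\fa(o_n)=e\,\sigma_\fa(y_n)$. The $\sigma_\fa$ represent $\mathcal G/I$, and thus account for all the places of $K[p^\infty]$ above $p$. Hence
\[
\ev(\mathbf P)=e\cdot\loc_p\mathbf z_\infty .
\]
The sum in \eqref{eq:theta} is $\cT_j(\mathbf P)$, and we conclude that $\mathfrak L(\loc_p\mathbf z_\infty)=\sL_p(f)$.

Since $a_p\neq\pm(p+1)$, the operator $1-a_p\tau+p$ is injective on $K_p$. By \eqref{eq:const}, $\mathfrak L$ therefore maps an element of $J^k\mathbf U_J\smallsetminus J^{k+1}\mathbf U_J$ to a series of order exactly $k$.

It remains to see that $\loc_p\mathbf z_\infty\neq0$. By Cornut--Vatsal \cite{CV}, for all large $n$ there is a character $\chi$ of $\Gamma$ of conductor $p^n$ such that $y_n$ has a nonzero $\chi$-component. Localization at $p$ is injective on $E(K[p^n])\otimes\bQ$. So, after replacing $\chi$ by a Galois conjugate, the localization of $y_n$ also has a nonzero $\chi$-component. The $\chi$-component of $y_{n-1}$ is zero. Thus $\loc_p\mathbf z_\infty$ has infinitely many nonzero specializations, and is not $\Lambda$-torsion.
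\end{proof}

\subsection{Calculation of the leading coefficient}

Assume Hypotheses~\ref{hyp}. The module $\cS=\ker M$ is reflexive of rank one, and hence free. Let $\mathbf y$ be a generator and write $\mathbf z_\infty=g\,\mathbf y$ with $g\in\Lambda$. The entries of $\mathbf y$ have no common factor, so its image in $S$ is $c\,y$ for a nonzero $c\in\bZ_p$. The following is a case of \cite[Thm.~3.10]{Sano}; we include a proof in our notation.

\begin{prop}\label{prop:descent}
We have $\ord_J(g^2)=\varrho$, and in $(J^\varrho/J^{\varrho+1})\otimes\bQ$
\[
c^2g^2\doteq\#\Sha(E/K)[p^\infty]\cdot\prod_kR^{(k)}.
\]
\end{prop}

\begin{proof}
By (S2), we may choose bases in which $M\bmod J$ is block diagonal, with blocks the zero matrix of size $r$ and a matrix $M_1$ with $\det M_1\doteq\#\Sha(E/K)[p^\infty]$. We may also arrange that the first $r$ standard column vectors, and the first $r$ standard row vectors, correspond to $u_1,\dots,u_r$.

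Let $\mathbf y'$ be the row vector attached to $\mathbf y$ by (S3). Since $M$ has corank one, its adjugate is $\Delta\cdot\mathbf y\mathbf y'$, where $\Delta$ is a greatest common divisor of the cofactors of $M$. Such a divisor generates the characteristic ideal of the torsion of ${\rm coker}\,M$. By Theorem~\ref{thm:BCK}, $\Delta$ is therefore $g^2$ times a unit of $\Lambda$. Let $M^\flat$ be obtained from $M$ by deleting the $r$-th row and column. Comparing the $(r,r)$ entries of the adjugate gives
\[
\det M^\flat\in\Delta\cdot(\pm c^2+J).
\]

The $r$-th entries of $\mathbf y$ and $\mathbf y'$ are units in $\Lambda_J$. So over $\Lambda_J$ the matrix $M^\flat$ represents the bilinear form defined by $M$, taken modulo its left and right kernels. Put this form in Smith normal form. By the definition of the derived heights, exactly $e_k$ diagonal entries have order $k\geqslant1$, and their leading terms give the matrix of $h^{(k)}$ on $S^{(k)}/S^{(k+1)}$. Hence $\det M^\flat$ has order $\varrho$, with leading term $\det M_1\cdot\prod_kR^{(k)}$.
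\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B} we have $L_p(f)=g^2\cdot\mathfrak L(\loc_p\mathbf y)^2$. Since $\tau y=\eta y$, formula \eqref{eq:const} gives
\[
\mathfrak L(\loc_p\mathbf y)(0)=\frac{1-\eta a_p+p}{c_E(1-\alpha^{-2})}\cdot\frac cp\,\log_{\omega_E}(y).
\]
The first factor on the right lies in $\bZ_p^\times$. The theorem now follows from Proposition~\ref{prop:descent} and \eqref{eq:varrho}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Choose independent points $P_1,P_2\in E(\bQ)$, and let $G/\bQ$ be the extension of $E$ by $\mathbf G_m^2$ that they classify. Every proper connected algebraic subgroup of $G_{\overline\bQ}$ lies in the torus. Otherwise it would split the push-out of $G$ by some non-trivial character of $\mathbf G_m^2$, and this would give a relation between $P_1$ and $P_2$.

The completion $K_p\subset\overline\bQ_p$ is the same for all the fields $K$ under consideration. The next lemma is an instance of Waldschmidt's algebraic subgroup theorem (see \cite{Wald}); we give a direct proof.

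\begin{lem}\label{lem:transc}
Let $\gamma_1,\dots,\gamma_n$ be algebraic points in the maximal compact subgroup of $G(K_p)$, with $\bZ$-linearly independent images in $E$. If their logarithms lie in a $K_p$-plane $\mathcal V\subset\Lie G\otimes K_p$, then $n\leqslant12$.
\end{lem}

\begin{proof}
Embed $G$ in a projective space as in \cite{Serre}, with origin $(1:0:\dots:0)$. In a sufficiently small basis of $\mathcal V$, the affine coordinates of $\exp_G|_{\mathcal V}$ lie in $W[[z_1,z_2]]$. Replacing the $\gamma_i$ by multiples, we may assume that they are the exponentials of points of $(pW)^2$. Let $\Sigma(T)$ be the set of points $\sum n_i\gamma_i$ with $0\leqslant n_i\leqslant T$. They are defined over a fixed number field, and have logarithmic height $O(T^2)$ by \cite{Serre}.

We use Philippon's zero estimate \cite[Thm.~2.1]{Phil}. If a form of degree $D$ vanishes on $\Sigma(3T)$ but not on $G$, then there is a proper connected algebraic subgroup $G'$ such that $\Sigma(T)$ meets at most $c_1D^3$ cosets of $G'$, where $c_1$ depends only on the embedding. As $G'$ lies in the torus, this means that $(T+1)^n\leqslant c_1D^3$.

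Let $D$ be large and take $T=\lceil(c_1D^3)^{1/n}\rceil$. Choose monomials forming a basis of the degree $D$ part of the coordinate ring of the closure of $G$; their number is $L\asymp D^3$. By the zero estimate they are linearly independent on $\Sigma(3T)$. So evaluating them at $L$ suitable points of $\Sigma(3T)$, in affine coordinates, gives a nonzero determinant $\Delta$.

Expand the monomials as power series in $z_1,z_2$. A nonzero contribution to $\Delta$ involves $L$ distinct monomials in $z_1,z_2$, whose total degree is $\gg L^{3/2}$. Hence $\ord_p\Delta\gg L^{3/2}$. On the other hand, $\Delta$ has height $O(L\log L+LDT^2)$, and by the product formula this also bounds $\ord_p\Delta$. Thus $D^{3/2}\ll D^{1+6/n}$ for all large $D$, and so $n\leqslant12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $K$ be one of the fields in the statement, and let $Q_K\in E(K)^-$ have infinite order. By the finiteness of the class number, after replacing $Q_K$ by a multiple we can lift it to a point $\gamma_K\in G(K)$ lying in the maximal compact subgroup at every finite place. As $\cO_K^\times$ is finite, this lift is unique up to torsion. In particular, $\tau\log_G\gamma_K=-\log_G\gamma_K$.

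We compute the Mazur--Tate height with this lift (\cite[\S\S1, 3]{MT}). The local splittings away from $p$ vanish on it. The splitting at $p$ comes from the unique splitting of the formal Poincar\'e biextension, which is defined over $\bZ_p$. Hence there are linear forms $s_1,s_2$ on $\Lie G\otimes\bQ_p$, independent of $K$ and restricting to the two coordinates on $\Lie\mathbf G_m^2$, such that
\[
\nu\bigl(h^{(1)}(Q_K,P_i)\bigr)=\pm(1-\tau)\,s_i(\log_G\gamma_K)=\pm2\,s_i(\log_G\gamma_K).
\]
Here we identify $J/J^2$ with $\Gamma$, and the sign does not depend on $i$.

The kernel of $\log_{\omega_E}$ on $E(\bQ)\otimes\bQ_p$ is spanned by $x=\log_{\omega_E}(P_2)P_1-\log_{\omega_E}(P_1)P_2$. By the last formula, $h^{(1)}(Q_K,x)=0$ if and only if $\log_G\gamma_K$ is killed by the nonzero linear form
\[
\log_{\omega_E}(P_2)\,s_1-\log_{\omega_E}(P_1)\,s_2 .
\]
The kernel of this form is a plane independent of $K$. The points $Q_K$ attached to distinct fields are linearly independent, since $G_\bQ$ acts on them by distinct characters. By Lemma~\ref{lem:transc}, $h^{(1)}(Q_K,x)\neq0$ for all but at most twelve fields $K$.

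For such a field, $h^{(1)}$ has rank two, and its null space is a line in $E(\bQ)\otimes\bQ_p$ not containing $x$. This line is spanned by $y$. Hence $\varrho=2=2\rho$ and $\log_{\omega_E}(y)\neq0$, and Theorem~\ref{thm:C} gives $\ord_JL_p(f)=2$.
\end{proof}

\end{document}
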